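\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\tT}{\tilde T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Size versus accuracy of supporting subtrees\\[2mm] for polymers on disordered trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small{\bf Abstract:}
M\"orters and Ortgiese found the exponential growth rate of the smallest subtree that supports the free energy of a directed polymer on a disordered tree. We solve the problem on finer scales. At high temperatures, an integral test decides whether a subtree of given size can carry almost all of the partition function or only a vanishing fraction. At and below the critical temperature, a single polymer is known to miss the logarithm of the partition function by order $n^{1/3}$. We show that with $k$ vertices per generation the optimal error is of order $(n\log^{k-1}n)^{1/(k+2)}$, and we find the constant. For subtrees of finite height we obtain the asymptotics of the optimal error, with constants, over the whole range of widths from a single path to the full tree.}
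\end{quote}

\section{Introduction and main results}

This paper asks how many polymers must be kept if the partition function of a polymer on a disordered tree is to be reproduced with a given accuracy. The model is due to Derrida and Spohn~\cite{DS88}. M\"orters and Ortgiese~\cite{MO08} answered the question when size and accuracy are both measured on the exponential scale, and our aim is to give the sharp form of their two main theorems.
\smallskip

Let $T$ be the rooted tree in which every vertex has $d\ge2$ children, and let $T_n$ be its $n$th generation. For $v\in T_n$ write $|v|=n$ and let $v_0,\dots,v_n=v$ be the path from the root to~$v$. The \emph{disorder} $(V(v)\colon v\in T)$ consists of independent copies of a non-degenerate random variable $V$ for which, as in~\cite{MO08}, $\la(\beta)=\log\E e^{\beta V}$ is finite for all $\beta\in\R$. A \emph{subtree} is a non-empty set $\tT\subset T$ containing all ancestors of its elements. It may have leaves and may depend on the entire disorder. We put $\tT_n=\tT\cap T_n$, call $\sup_n|\tT_n|$ the \emph{width} of $\tT$, and define for $\beta>0$
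\[ Z_n(\beta,\tT)=\sum_{v\in\tT_n}e^{\beta\sum_{j=1}^nV(v_j)},\qquad Z_n(\beta)=Z_n(\beta,T). \]

We begin with what is known. Let $f(\beta)=\la(\beta)+\log d-\beta\la'(\beta)$, and let $\bc$ be the positive root of $f$, with $\bc=\infty$ if there is none. The \emph{free energy} $\phi(\beta)=\lim\frac1n\log Z_n(\beta)$ equals $\la(\beta)+\log d$ for $\beta\le\bc$ and $\beta\la'(\bc)$ for $\beta\ge\bc$, see~\cite{BPP93}. We measure the accuracy of a subtree by its \emph{deficit}
\[ \Delta_n(\tT)=n\phi(\beta)-\log Z_n(\beta,\tT). \]
It is shown in~\cite{MO08} that, for $\beta<\bc$, a deficit $o(n)$ is achieved by a subtree of size $e^{nf(\beta)+o(n)}$ and by none of smaller growth rate, while for $\beta\ge\bc$ it is achieved by a single ray. Throughout, we write
\[ \hat\beta=\min\{\beta,\bc\},\qquad \sigma^2=\hat\beta^2\la''(\hat\beta). \]

In the \emph{weak disorder phase} $\beta<\bc$, our first result replaces the free energy by the partition function itself and identifies the error term in the size.

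\begin{thm}\label{weak}
Let $0<\beta<\bc$ and let $\chi\colon\N\to(0,\infty)$ be nondecreasing. Call a subtree $\chi$-small if
\[ \log|\tT_n|\le nf(\beta)+\sigma\sqrt n\,\chi(n)\quad\text{for all large }n. \]
\begin{itemize}
\item[(a)] If $\sum_n\frac{\chi(n)}ne^{-\chi(n)^2/2}<\infty$ then, almost surely, for every $\eps>0$ there is a $\chi$-small subtree with $Z_n(\beta,\tT)\ge(1-\eps)Z_n(\beta)$ for all $n$.
\item[(b)] If the series diverges then, almost surely, every $\chi$-small subtree satisfies $Z_n(\beta,\tT)/Z_n(\beta)\to0$.
\end{itemize}
\end{thm}

\begin{rem}\ \\[-5mm]
\begin{itemize}
\item If $\chi(n)^2=2\log\log n+c\log\log\log n$ for large $n$, we are in case (a) exactly when $c>3$.
\item Bounds of iterated logarithm type for the local behaviour of the infinite volume Gibbs measure are known, see the discussion in~\cite[Section~8]{BKNSW}, and \cite{BDK} for the critical case. Theorem~\ref{weak} stems from the same random walk fluctuations.
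\end{itemize}
\end{rem}

Most of our work concerns the case $\beta\ge\bc$. Here the accuracy of a single polymer is known from the theory of branching random walks. Jaffuel~\cite{Ja12} showed that the infimum of $\limsup\Delta_n/n^{1/3}$ over all rays is $\frac\beta{\bc}\cdot\frac32(3\pi^2\sigma^2)^{1/3}$. Fang and Zeitouni~\cite{FZ10} and Faraud, Hu and Shi~\cite{FHS12} solved the corresponding problem for paths of finite length. At the other extreme, the full tree has a deficit of order $\log n$ by results of Hu and Shi~\cite{HS09}, see also~\cite{AR09}. We are not aware of earlier results on the optimal deficit between these extremes. It turns out that each additional vertex per generation lowers the exponent. Put
\[ \varrho_k(n)=\big(n\log^{k-1}n\big)^{\frac1{k+2}},\qquad
b_k=\Big(\frac{\pi^2\sigma^2\,(k-1)!\,(k+2)!}{2^{k+1}(k+2)^{k-1}}\Big)^{\frac1{k+2}},\qquad
a_k=\frac{(k+2)\,b_k}{(k+1)^{\frac{k+1}{k+2}}}. \]

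\begin{thm}\label{bounded}
Let $\bc<\infty$ and $k\ge2$. Almost surely, for all $\beta\ge\bc$,
\[ \min_{\tT}\ \limsup_{n\to\infty}\frac{\Delta_n(\tT)}{\varrho_k(n)}=\frac\beta{\bc}\,a_k, \]
where the minimum is over all infinite subtrees of width at most $k$, and is attained.
\end{thm}

To let the width grow, we fix a height $n$ and consider the optimal uniform deficit
\[ D(n,w)=\min\Big\{\max_{0\le m\le n}\Delta_m(\tT)\colon \tT\text{ has width at most }w\Big\}. \]
For $s,\mu>0$ let $G=G(s,\mu)>0$ solve $e^{-s/G}+e^{-\mu/G}=1$, and set
\[ \Gamma(c)=\frac12\sup_{\mu>0}\Big\{\int_0^1G(s,\mu)\,ds-c\mu\Big\}\qquad\text{for }c>0. \]

\begin{thm}\label{all}
Let $\bc\le\beta<\infty$ and let $w=w_n$ be positive integers. Almost surely, as $n\to\infty$, the quantity $\frac{\bc}\beta D(n,w)$ is asymptotically equivalent to
\begin{itemize}
\item[(a)] $b_w\,\varrho_w(n)$, \ if $w/\log n\to0$;
\item[(b)] $\Gamma(c)\log^2n$, \ if $w/\log n\to c\in(0,\infty)$;
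\item[(c)] $\displaystyle\log n+\frac12\sum_{i=0}^\infty\Big(\log n-i\log\frac w{\log n}\Big)_+$, \ if $w/\log n\to\infty$, and either $\beta>\bc$ or $\log w=n^{o(1)}$;
\item[(d)] $\big(\frac32-2\min\{\nu,\frac12\}\big)\log n$, \ if $\beta=\bc$ and $\log\log w/\log n\to\nu\in(0,\infty]$.
\end{itemize}
\end{thm}

\begin{rem}\ \\[-5mm]
\begin{itemize}
\item Up to passing to subsequences, these cases exhaust all sequences of widths. The case $w=1$ is the result of~\cite{FZ10,FHS12}, which we use as an input, and $a_1$ is Jaffuel's constant. For two vertices per generation we have $a_2=\sqrt{8\pi\sigma/3}$ and $\varrho_2(n)=(n\log n)^{1/4}$.
\item For $\beta>\bc$, width $n$ is asymptotically as good as the full tree, and width $n^{1-\eps}$ is not. At $\beta=\bc$ the corresponding threshold is $\exp(n^{1/2+o(1)})$.
\item Our subtrees look ahead. Keeping the $k$ best children in each generation leads to a linear deficit, see~\cite{BG10}, and \cite{Ma17} for growing populations. We use instead one path that makes long excursions to high energies and pays a logarithmic price for each return. The other $k-1$ vertices cover the generations between the returns. This recursion has the same form as Griewank's binomial checkpointing scheme~\cite{Gr92}.
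\end{itemize}
\end{rem}

The paper is organised as follows. Section~\ref{prelim} collects the tools, and Section~\ref{secweak} contains the proof of Theorem~\ref{weak}. In Section~\ref{upper} we construct the subtrees required for Theorems~\ref{bounded} and~\ref{all}, and in Section~\ref{lower} we show that no subtree does better.

\section{Preliminaries}\label{prelim}

We abbreviate $\La=\log n$, and write $c,C$ for positive constants that may change from line to line. The \emph{position} of a vertex is
\[ U(v)=\hat\beta\sum_{j=1}^{|v|}\big(\la'(\hat\beta)-V(v_j)\big). \]
Then $M_n=\sum_{v\in T_n}e^{-nf(\hat\beta)-U(v)}$ is a positive martingale of mean one. Let $(S_n)$ be the random walk started at $0$ whose steps are distributed as $\hat\beta(\la'(\hat\beta)-V)$ under the law tilted by $e^{\hat\beta V-\la(\hat\beta)}$. The steps have mean zero, variance $\sigma^2$ and all exponential moments. By independence we have the many-to-one formula
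\begin{equation}\label{m21}
\E\sum_{v\in T_n}e^{-nf(\hat\beta)-U(v)}F\big(U(v_1),\dots,U(v_n)\big)=\E F(S_1,\dots,S_n)\qquad\text{for }F\ge0.
\end{equation}
The following estimates are standard. For (ii) we recall the usual argument, compare~\cite{AR08}.

\begin{lemma}\label{walk}\ \\[-5mm]
\begin{itemize}
\item[(i)] For $y\ge1$ we have $\p\{\min_{j\le m}S_j\ge-y\}\le Cy/\sqrt m$. For $x\ge1$ and any starting point, the expected time spent in $[-x,3x]$ before entering $(-\infty,-x)$ is at most $Cx^2$.
\item[(ii)] There is $y_0$ such that, for $y_0\le y,z\le\sqrt m$,
\[ \p\big\{\min_{j\le m}S_j\ge-y,\ y+S_m\in[z,2z]\big\}\ge c\,yz^2m^{-3/2}. \]
\item[(iii)] For every $R$ there are $c,A_0>0$ such that, for large $m$ and $0\le y\le R\sqrt m$, with probability at least $c$ the first visit to $(-\infty,-y]$ occurs by time $m$ and lies in $[-y-A_0,-y]$.
\end{itemize}
\end{lemma}

\begin{proof}
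We use the gambler's ruin estimates, see~\cite[Section~5.1]{LL10}: started at $y\in[1,b]$, the walk leaves $[0,b]$ at the top with probability of order $y/b$, and the mean exit time is at most $Cyb$. Taking $b=\sqrt m$ gives the first claim of~(i). Hence from any point of $[-x,3x]$ the walk falls below $-x$ within $Cx^2$ steps with probability at least $\frac12$, which gives the second. Part (iii) follows from the central limit theorem and the tightness of overshoots.

For (ii), start the walk at $y$, cut it into three parts of length $m/3+O(1)$, and let $I=[R\sqrt m,(R+1)\sqrt m]$. For small fixed $\delta$, the gambler's ruin estimates show that the walk reaches $[\delta\sqrt m,\sqrt m]$ by time $m/6$, without becoming negative, with probability at least $cy/\sqrt m$. By Donsker's theorem, the first part thus stays nonnegative and ends in $I$ with probability at least $c_Ry/\sqrt m$. Likewise the last part, run backwards from $z$, stays nonnegative and ends at some $x'\in I$ with probability at least $c_Rz/\sqrt m$. It now suffices that the middle part stays nonnegative and ends in $[x',x'+z]$. By the local limit theorem~\cite{St67} it ends there with probability at least $cz/\sqrt m$, where $c$ does not depend on $R$. If it also becomes negative, one of its halves oscillates by at least $R\sqrt m$. Conditioning on this half and applying the local limit theorem to the other, we bound the probability of this by $CR^{-2}z/\sqrt m$. Choose first $R$ and then $y_0$ large.
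\end{proof}

For the rest of this section let $\beta\ge\bc$, so that $f(\hat\beta)=0$. The next lemma is the familiar amplification argument, as used for instance in~\cite{AR09}.

\begin{lemma}\label{amplify}
For $\eps>0$ there is $C$ such that the following holds for large $n$. Let $E$ be an event of probability at least $q$, and let $h=\lceil2\log(\La^2/q)\rceil$. With probability at least $1-n^{-4}$, all vertices with $|v|\le2h$ satisfy $U(v)\le Ch+\eps\La$, and $E$ occurs for the disorder on the descendants of some vertex of $T_h$.
\end{lemma}

\begin{proof}
The second property fails with probability at most $\exp(-q2^h)\le e^{-\La^2}$. For $t=5/\eps$ and large $C$ we have $\E\sum_{|v|\le2h}e^{tU(v)}\le e^{tCh}$, so the first fails with probability at most $n^{-5}$.
\end{proof}

We use the second moment method in the following form. Suppose the walk runs through finitely many \emph{phases}, which end at bounded stopping times, the last of them being $\tau$. In the $i$th phase an event $E_i$ is prescribed, whose conditional probability given the past is at least $q_i$ on $E_1\cap\dots\cap E_{i-1}$. Let $\zeta=\prod_i\1_{E_i}/\p(E_i\,|\,\text{past})$ and $\zeta_j=\E[\zeta\,|\,S_1,\dots,S_j]$. Then $\E\zeta=1$, and
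\begin{equation}\label{density}
\zeta_j\le(q_1\cdots q_i)^{-1}\quad\text{if step $j$ belongs to phase $i$.}
\end{equation}
Evaluate these functionals along the paths of $T$, and let $W=\sum_ve^{-U(v)}\zeta(v)$, the sum being over the vertices at which $\tau$ occurs.

\begin{lemma}\label{second}
We have $\E W=1$ and $\E W^2\le\E\big[\zeta\sum_{j=0}^\tau e^{-S_j}\zeta_j\big]$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{m21}. Sort the pairs in $W^2$ by their last common ancestor $u$. Given the path to $u$, the contributions of its children to $W$ are independent, and their means add up to $e^{-U(u)}\zeta_{|u|}(u)$. Hence $\E W^2\le\E\sum_ue^{-2U(u)}\zeta_{|u|}(u)^2$, summed over all $u$ up to and including those at which $\tau$ occurs. By~\eqref{m21} this equals $\sum_j\E[e^{-S_j}\zeta_j^2\1\{j\le\tau\}]$, which is the stated bound.
\end{proof}

\section{An integral test in the weak disorder phase}\label{secweak}

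In this section $\beta<\bc$, so that $M_n=e^{-n\phi(\beta)}Z_n(\beta)$. We call $e^{-|v|f(\beta)-U(v)}$ the \emph{mass} of $v$. By~\cite{KP76}, the martingale $(M_n)$ has a positive limit, and it is bounded in $L^p$ if $p>1$ satisfies $\la(p\beta)+\log d<p\,\phi(\beta)$. Such a $p$ exists because $f(\beta)>0$.

Feller's form~\cite{Fe46} of the Kolmogorov--Erd\H os test applies to our walk. It states that, for positive nondecreasing $\chi$, the probability that $S_n>\sigma\sqrt n\chi(n)$ infinitely often is zero if the series in Theorem~\ref{weak} converges, and one otherwise. Put $g(n)=\sigma\sqrt n\chi(n)$.

\begin{proof}[Proof of Theorem~\ref{weak}(a)]
Here $\chi\to\infty$. The series also converges for $\chi_1=\min\{\chi,\log n\}$, and hence for $\chi_1-1/\chi_1$. Therefore, almost surely, $S_n\le g(n)-n^{1/4}$ for large $n$. Define the subtrees
\[ T^{(k)}=\big\{v\colon U(v_j)\le g(j)-j^{1/4}\text{ for all }k\le j\le|v|\big\}. \]
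By~\eqref{m21} we have $\E|T^{(k)}_n|\le\exp(nf(\beta)+g(n)-n^{1/4})$ for $n\ge k$. By the Borel--Cantelli lemma, all $T^{(k)}$ are almost surely $\chi$-small.

The total mass $X_n^{(k)}$ of $T_n\setminus T_n^{(k)}$ is a submartingale in $n$, so Doob's inequality gives
\[ \p\big\{\sup_nX^{(k)}_n>\delta\big\}\le\delta^{-1}\,\p\big\{S_j>g(j)-j^{1/4}\text{ for some }j\ge k\big\}\longrightarrow0\quad\text{as }k\to\infty. \]
As $\sup_nX^{(k)}_n$ decreases in $k$, it tends to zero almost surely. It remains to choose $k$ such that it is below $\eps\inf_nM_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}(b)]
Let $\chi_1=\max\{\chi,1\}$. The function $\chi_1+1/\chi_1$ is nondecreasing and its series diverges, so $S_n>g(n)+\sigma\sqrt n/\chi_1(n)$ infinitely often. By the law of the iterated logarithm, $\chi_1(n)\le\log n$ at all but finitely many of these times. Hence $S_n>g(n)+n^{1/4}$ infinitely often.

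Let $Y^{(k)}_n$ be the total mass of the $v\in T_n$ with $U(v_j)\le g(j)+j^{1/4}$ for all $k\le j\le n$. This is a nonnegative supermartingale whose mean tends to zero by~\eqref{m21}. Thus $Y_n^{(k)}\to0$ almost surely, for every $k$.

Let $M^*(u)$ be the copy of $M^*=\sup_nM_n$ defined by the descendants of $u$. Suppose $\tT$ obeys the size bound from generation $k$ on. Every vertex of $\tT_n$ not counted in $Y^{(k)}_n$ has an ancestor in some $\tT_j$, $j\ge k$, of mass at most $e^{-j^{1/4}}/|\tT_j|$. Consequently the mass of $\tT_n$ is at most
\[ Y_n^{(k)}+\sum_{j\ge k}\Big(e^{-j^{1/4}/2}+\sum_{u\in T_j}e^{-jf(\beta)-U(u)}M^*(u)\,\1\big\{M^*(u)>e^{j^{1/4}/2}\big\}\Big). \]
The series does not depend on $\tT$, and has finite mean because $M^*\in L^p$. Let $n\to\infty$ and then $k\to\infty$, and recall that $\lim M_n>0$.
\end{proof}

\section{Construction of thin subtrees at low temperatures}\label{upper}

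From now on $\gamma=\beta/\bc\ge1$, so that $\Delta_m(\tT)=-\log\sum_{v\in\tT_m}e^{-\gamma U(v)}$. For a subtree of width at most $w$,
\begin{equation}\label{minimum}
\gamma\min_{v\in\tT_m}U(v)-\log w\le\Delta_m(\tT)\le\gamma\min_{v\in\tT_m}U(v).
\end{equation}
A subtree \emph{covers} a generation \emph{at level $x$} if it has a vertex of position at most $x$ in that generation. Let $L(n,w)$ be the lowest level at which a subtree of width at most $w$ covers the generations $0,\dots,n$. Then $\gamma L(n,w)-\log w\le D(n,w)\le\gamma L(n,w)$.

For $x\ge0$ let $N_w(x)$ be the largest $N$ such that, with probability at least $\frac12$, a subtree of width at most $w$ covers the generations $0,\dots,N-1$ at level $x$. This number is at least one, nondecreasing in $w$ and $x$, and finite because $M_n\to0$, see~\cite{KP76}. By Lemma~\ref{amplify}, for $\eps>0$ and large $n$,
\begin{equation}\label{boost}
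\p\big\{L(N_w(x),w)\le x+\eps\La\big\}\ge1-n^{-4}\qquad\text{for all }w,x.
\end{equation}
Apply this, for each $w\le n$, to the least integer $x$ with $N_w(x)\ge n$. We find that almost surely, for large $n$, all $w\le n$ and all $x$,
\begin{equation}\label{NtoL}
N_w(x)\ge n\quad\Longrightarrow\quad L(n,w)\le x+1+\eps\La.
\end{equation}
The theorem of~\cite{FZ10,FHS12} states that $L(n,1)\sim b_1n^{1/3}$ almost surely, where $b_1^3=\frac32\pi^2\sigma^2$. Hence
\begin{equation}\label{FZ}
N_1(x)\sim(x/b_1)^3\qquad\text{as }x\to\infty.
\end{equation}

\subsection{Small widths}

The basic step attaches $r$ trees of width $j$ to one further path.

\begin{lemma}\label{comb}
For $\eta\in(0,\frac12)$ there is $C$ such that the following holds for large $n$. Let $y\ge C$, let $\ell,r\ge1$ be integers with $8y^2\le\ell\le\min\{n^2,N_j(x)\}$, and put
\[ z=r\log(\sqrt\ell/y)+C(r+y+\La). \]
With probability at least $1-n^{-4}$ there is a finite subtree, of width at most $j+1$ and height at least $(1-\eta)r\ell$, that covers all its generations at level $x+z$ and its last generation at level~$z$.
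\end{lemma}

\begin{proof}
Let $m=\lceil(1-\eta)\ell\rceil$ and $a=\log(\sqrt\ell/y)+C_1$. We prescribe $r$ identical phases. Relative to its starting point, the walk has to stay above $-y$ for $m$ steps and arrive in $[\sqrt m/2,2\sqrt m]$. It then has to enter $(-\infty,a+A_0]$ within $\ell-m$ further steps, at a point of $[a,a+A_0]$, and this ends the phase. By Lemma~\ref{walk}(ii) and (iii) the probability is at least $cy/\sqrt\ell$, which exceeds $e^{-a}$ for a suitable $C_1=C_1(\eta)$. During a successful $i$th phase the walk is above $(i-1)a-y$, and the bound in~\eqref{density} is $e^{ia}$. Lemma~\ref{second} gives $\E W^2\le(r\ell+1)e^{a+y}$.

Let $v$ contribute to $W$. For each of the $r$ ancestors of $v$ at which a phase starts, take its first child not on the path to $v$. Call $v$ \emph{good} if each of these children is displaced by at most $C_2$ from its parent, and is the root of a tree of width at most $j$ that covers $\ell$ generations at relative level~$x$. These conditions involve disjoint sets of weights off the path. So, for a suitable $C_2$, they have conditional probability at least $4^{-r}$. The part of $W$ due to good vertices has mean at least $4^{-r}$, and by Cauchy--Schwarz a good vertex exists with probability at least $q=16^{-r}e^{-a-y}/(r\ell+1)$.

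Take the path to a good vertex together with its $r$ side trees, cutting the $i$th of them at the end of phase $i$. This subtree has width at most $j+1$ and covers its generations at level $x+r(a+A_0)+C_2$, and $U(v)\le r(a+A_0)$. Finally apply Lemma~\ref{amplify}, in which $h\le C(r+y+\La)$.
\end{proof}

We call such a subtree a \emph{block}. Blocks can be concatenated. Choose a block of minimal height, which is a stopping time for the disorder revealed generation by generation. Then start the next block from a vertex of position at most $z$ in its last generation.
\smallskip

Now let $w=o(\La)$, and put $p=w+2$, $\kappa=\La/p$ and $x_*=b_w\varrho_w(n)$. The definition of $b_w$ is equivalent to
\begin{equation}\label{xstar}
n=\frac{6\,x_*^{\,p}}{b_1^3\;p!\,\prod_{j=1}^{w-1}(j\kappa/2)}.
\end{equation}
By Stirling's formula $b_w$ is of order $w$. Therefore
\begin{equation}\label{logy}
\log\frac{x_*}{w\La}=\kappa-\frac{3\log\La}p+O(1)\sim\kappa\to\infty.
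\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{all}(a)]
Fix a small $\eta>0$, and let $y=x_*/(w\La)$, $s=\eta x_*/w$, $c_j=j\kappa/2+\eta\La\le\La$ and
\[ t_j(u)=\frac{6(1-\eta)^j\,u^{j+2}}{b_1^3\,(j+2)!\;c_1\cdots c_{j-1}}. \]
We claim that, for large $n$,
\begin{equation}\label{claim}
N_j(u+js)\ge t_j(u)\qquad\text{for }1\le j\le w\text{ and }0\le u\le2x_*.
\end{equation}
For $j=1$ this follows from~\eqref{FZ}, which also gives $N_1(s)\ge y^3$. Assume the claim for some $j<w$. For each integer $0\le i<u/s$ apply Lemma~\ref{comb} with
\[ x=u-is+js,\qquad \ell=\big\lceil\max\{t_j(u-is),y^3\}\big\rceil\le N_j(x),\qquad r=\lceil s/c_j\rceil\ge\eta y. \]
Since $c_1,\dots,c_{j-1}\ge\eta\La$, we have $t_j(2x_*)\le C\La^3y^{j+2}e^{2w/\eta}$. With~\eqref{logy} this gives $\ell\le n^2$ and $\log(\sqrt\ell/y)\le j\kappa/2+o(\La)$, uniformly in $i,j,u$. Moreover $r+y+\La=o(r\La)$. Hence $z\le r(c_j-\eta\La/2)\le s$.

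Concatenate these $O(w)$ blocks. With probability at least $\frac12$ they all exist. Block $i$ starts at a position at most $is$, so all generations are covered at level $u+(j+1)s$. The total height is at least
\[ (1-\eta)\sum_i\frac s{c_j}\,t_j(u-is)\ge\frac{1-\eta}{c_j}\int_0^ut_j(u')\,du'=t_{j+1}(u), \]
which proves~\eqref{claim}.

As $\log(1+t)\le\sqrt t$, we have $\prod_{j<w}\frac{c_j}{j\kappa/2}=\prod_{j<w}(1+2\eta p/j)\le e^{3\sqrt\eta\,p}$. By~\eqref{xstar} it follows that $t_w(u)\ge n$ for $u=e^{3\sqrt\eta}x_*/(1-\eta)$. Now~\eqref{NtoL} gives $L(n,w)\le u+\eta x_*+O(\La)$, and we let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{bounded}]
Let $p=k+2$ and
\[ F_j(x)=\frac{6\,x^{j+2}}{b_1^3\,(j+2)!\,(j-1)!\,(\frac12\log x)^{j-1}}. \]
By~\eqref{xstar} we have $F_j(b_j\varrho_j(n))\sim n$ for fixed $j$, so the previous proof shows that $N_{k-1}(x)\ge(1-o(1))F_{k-1}(x)$. Note also that $F_k'(x)\sim F_{k-1}(x)/(\frac{k-1}2\log x)$.

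Put $x_i=e^{\sqrt i}$ and $z_i=(x_{i+1}-x_i)/(p-1)$, which is of order $x_i/\sqrt i$. Define block $i$ by Lemma~\ref{comb} with $j=k-1$, $x=x_i$, $n=\lceil x_i^p\rceil$ and
\[ y=x_i/i,\qquad \ell\sim F_{k-1}(x_i),\qquad r=\big\lceil z_i/(\tfrac{k-1}2\log x_i)\big\rceil. \]
Then $\log(\sqrt\ell/y)\sim\frac{k-1}2\log x_i$ and $r+y+\La=o(z_i)$. If $\eta=\eta_i$ tends to zero slowly enough, the block has $z\sim z_i$ and height at least $(1-o(1))(F_k(x_{i+1})-F_k(x_i))/(p-1)$.

Concatenate the blocks $i\ge i_0$. The failure probabilities are summable, so all blocks exist with a probability tending to one as $i_0\to\infty$. Block $i$ starts at a position at most $(1+o(1))x_i/(p-1)$, and so covers its generations at level $(1+o(1))\frac p{p-1}x_i$. These generations satisfy $m\ge(1-o(1))F_k(x_i)/(p-1)$, that is, $x_i\le(1+o(1))(p-1)^{1/p}b_k\varrho_k(m)$. Since $a_k=\frac p{p-1}(p-1)^{1/p}b_k$, the claim follows from~\eqref{minimum}, with one subtree for all $\beta\ge\bc$.
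\end{proof}

\subsection{Large widths}

For larger widths we need the price of a single return within a prescribed window of generations.

\begin{lemma}\label{jump}
Let $\eps>0$. For large $n$ and all integers $1\le u\le\ell\le n$, with probability at least $1-n^{-3}$,
\begin{itemize}
\item[(i)] there is a vertex $v$ with $\ell-u<|v|\le\ell$ and $U(v)\le\log(\ell^{3/2}/u)+\eps\La$;
\item[(ii)] $\sum_{v\in T_\ell}e^{-U(v)}\1\{U(v)\le2\sqrt u+2\La\}\ge n^{-\eps}u\,\ell^{-3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove this for small $\eps$, with a constant multiple of $\eps$ in the conclusion. Let $g=\lceil\La^2\rceil$ and $a=\log(\ell^{3/2}/u)$. We always use Lemma~\ref{amplify} with $q=\La^{-21}$. It then adds $h=O(\log\La)$ generations, and at most $2\eps\La$ to the positions.

Suppose first that $u\ge g^4$. We prescribe four phases, whose probabilities are bounded by Lemma~\ref{walk}.
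\begin{enumerate}
\item Stay above $-y_0$ for $g^2$ steps and end in $[g-y_0,2g]$. Here $q_1=c/g$.
\item Stay above $g/2$ until time $\ell-\lceil u/2\rceil$ and end below $2\sqrt u$. Taking $y=g/4$ and $z=\sqrt u/2$ in Lemma~\ref{walk}(ii), we get $q_2=cge^{-a}$.
\item Enter $(-\infty,g/2]$ within $u/4$ steps, with overshoot at most $A_0$. Here $q_3=c$.
\item Enter $(-\infty,a]$ within $g^2$ steps, with overshoot at most $A_0$. Here $q_4=c$.
\end{enumerate}
On $\{\zeta>0\}$, the bound~\eqref{density} gives $\sum_je^{-S_j}\zeta_j\le Cg^3+C\ell e^{a-g/2}+Cg^2\le Cg^3$. By Lemma~\ref{second} and the Paley--Zygmund inequality, $\p\{W\ge\frac12\}\ge cg^{-3}$, and Lemma~\ref{amplify} yields~(i). For (ii) use only the first two phases, and let the second end at time $\ell-h$. As $\zeta\le Ce^a$, on $\{W\ge\frac12\}$ the sum of $e^{-U(v)}$ over the contributing vertices is at least $ce^{-a}$. Again Lemma~\ref{amplify} gives the claim.

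Next let $\ell\le g^4$. We show that some $v\in T_\ell$ has $U(v)\le3\eps\La$. For $\ell\le2h$ this is part of Lemma~\ref{amplify}. Otherwise prescribe one phase of $\ell-h$ steps, staying above $-y_0$ and ending below $y_0$. Then $\E W^2\le C\ell^{5/2}\le Cg^{10}$, and Lemma~\ref{amplify} applies. Finally, if $u<g^4<\ell$, use (i) with the window $g^4$, and reach generation $\ell$ from the earliest such vertex by the case just treated. This proves (i) in general. For $u<g^4$, part (ii) follows from (i) with $u=1$.
\end{proof}

\begin{lemma}\label{relay}
Let $\eps>0$. For large $n$, all $w\le n$, $x\ge0$ and integers $1\le u\le\ell\le n$,
\[ N_w\big(x+\log(\ell^{3/2}/u)+\eps\La\big)\ge\min\Big\{\ell,\ \sum_{j=1}^w\big(N_j(x)-u+1\big)_+\Big\}. \]
\end{lemma}

\begin{proof}
Let $j_0,\dots,w$ be the indices with $N_j(x)\ge u$. We may assume that there are some. For $j_0\le j\le w+1$ put $s_j=\min\{\ell,\sum_{j_0\le i<j}(N_i(x)-u+1)\}$. For $j_0\le j\le w$ choose, in the earliest possible generation, a vertex $v^j$ with $s_j-u<|v^j|\le s_j$ and $U(v^j)\le\log(\ell^{3/2}/u)+\eps\La/2$. If $s_j<u$ this is the root. Attach to $v^j$ a tree of width at most $j$ that covers $N_j(x)$ generations at relative level $x+\eps\La/2$. By Lemma~\ref{jump}(i), \eqref{boost} and a union bound over $j$, all this is possible with probability at least~$\frac12$.

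For $m<s_{w+1}$ let $j=j(m)$ be the largest index with $|v^j|\le m$. In generation $m$ keep the vertices of the tree attached to $v^j$, and the ancestors of $v^{j+1},\dots,v^w$. These are at most $w$ vertices, and they form a subtree because $j(m)$ is nondecreasing. As $m<s_{j+1}$, we have $m-|v^j|\le s_{j+1}-s_j+u-2<N_j(x)$. So generation $m$ is covered at the required level.
\end{proof}

\begin{lemma}\label{stages}
Fix $J\in\N$. Suppose that $w\le n$, and that positive integers $w_i$ and $r_i=O(\La)$ satisfy $w_1+\dots+w_J<w$ and $\binom{w_i+r_i}{r_i}\ge4n^{1/J}$ for $1\le i\le J$. Then, for large $n$,
\[ N_w\Big(\La\sum_{i=1}^Jr_i\,\frac{i+5}{2J}\Big)\ge n. \]
\end{lemma}

\begin{proof}
Let $\ell_i=\lceil n^{i/J}\rceil$ and $z_i=\frac{i+5}{2J}\La$, and suppose that $N_j(x)\ge\ell_{i-1}$. Use Lemma~\ref{relay} with $\ell=\ell_i$, $u=\lceil\ell_{i-1}n^{-1/J}\rceil$ and $\eps=1/(3J)$. Each application raises the level by at most $z_i$, and $N-u+1\ge(1-n^{-1/J})N$ whenever $N\ge\ell_{i-1}$. Since $\sum_{t'=0}^t\binom{t'+r}r=\binom{t+r+1}{r+1}$, monotonicity and induction on $r$ give
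\[ N_{j+t}(x+rz_i)\ge\min\Big\{\ell_i,\ \ell_{i-1}(1-n^{-1/J})^r\binom{t+r}r\Big\}\qquad\text{for }0\le t\le w-j. \]
In particular $N_{j+w_i}(x+r_iz_i)\ge\ell_i$. Start from $N_1(0)\ge1$ and iterate.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{all}(b)]
For $s,\mu>0$ put $q=e^{-s/G(s,\mu)}$, $H=-q\log q-(1-q)\log(1-q)$, $\rho(s)=q/H$ and $\omega(s)=(1-q)/H$. Then $s\rho(s)+\mu\omega(s)=G(s,\mu)$. From $\log q/\log(1-q)=s/\mu$ we see that $\omega$ and $G/\mu$ are continuous functions of $s/\mu$, increasing from $0$ to $\infty$. In particular $\Gamma$ is positive and finite and, being convex, continuous.

Let $c'=c/(1+2\eps)$ and choose $\mu$ with $\int_0^1\omega(s)\,ds=c'$. Put
\[ w_i=\big\lceil(1+\eps)\,\omega(i/J)\La/J\big\rceil,\qquad r_i=\big\lceil(1+\eps)\,\rho(i/J)\La/J\big\rceil. \]
Stirling's formula gives $\log\binom{w_i+r_i}{r_i}\sim(1+\eps)\La/J$, and $\sum w_i<w$ if $J$ and then $n$ are large. By Lemma~\ref{stages} and~\eqref{NtoL},
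\[ \limsup_{n\to\infty}\frac{L(n,w)}{\La^2}\le\frac{1+\eps}J\sum_{i=1}^J\rho(i/J)\,\frac{i+5}{2J}. \]
As $s\rho(s)$ is bounded and continuous on $(0,1]$, the right side tends to $\frac{1+\eps}2\int_0^1s\rho(s)\,ds\le(1+\eps)\Gamma(c')$ when $J\to\infty$. Now let $\eps\downarrow0$.
\end{proof}

In part (c) we may assume, by passing to subsequences, that $\log w/\La\to\alpha\in[0,\infty]$. With $\xi=\log(w/\La)$, the expression in (c) is then equivalent to
\begin{equation}\label{casec}
\frac{\La^2}{4\xi}\quad\text{if }\alpha=0,\qquad\text{and to}\qquad\Big(\frac32+\frac12\sum_{i\ge1}(1-i\alpha)_+\Big)\La\quad\text{if }\alpha>0.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{all}(c) and (d)]
If $\alpha=0$, take $w_i=\lfloor(w-1)/J\rfloor$ and $r_i=\lceil(1+\eps)\La/(J\xi)\rceil$. For large $n$ we have $\binom{w_i+r_i}{r_i}\ge(w_i/r_i)^{r_i}\ge e^{\xi r_i}\ge4n^{1/J}$. Lemma~\ref{stages} and~\eqref{NtoL} give $L(n,w)\le(1+\eps+o(1))\frac{J+11}{4J}\La^2/\xi$, as required.

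If $\alpha>0$ we may assume $w\le n$, because~\eqref{casec} is constant for $\alpha\ge1$. Let $0<\alpha'<\alpha$, $J=\lceil1/\alpha'\rceil$ and $\ell_i=\lceil n^{(1-i\alpha')_+}\rceil$, so that $\ell_0=n$ and $\ell_J=1$. If $N_j(x)\ge\ell_{i+1}$, then Lemma~\ref{relay} with $\ell=\ell_i$ and $u=\lceil\ell_{i+1}/2\rceil$ shows that
\[ N_{j+\lfloor(w-1)/J\rfloor}\big(x+\tfrac32\log\ell_i-\log\ell_{i+1}+2\eps\La\big)\ge\ell_i. \]
Use this for $i=J-1,\dots,0$, starting from $N_1(0)\ge1$. The levels add up to $\La+\frac12\sum_i\log\ell_i+2J\eps\La$. Apply~\eqref{NtoL}, and let $\eps\downarrow0$ and $\alpha'\uparrow\alpha$.

For (d) fix $0<\nu'<\min\{\nu,\frac12\}$. Let $\tT$ consist of all $v$ with $|v|\le n$ and $U(v)\le3n^{\nu'}$, together with their ancestors. Its width is at most $(n+1)\exp(3n^{\nu'})\sup_mM_m$, which is eventually below~$w$. Apply Lemma~\ref{jump}(ii) for each $1\le m\le n$, with $\ell=m$ and $u=\min\{m,\lceil n^{2\nu'}\rceil\}$. By the Borel--Cantelli lemma, $\max_{m\le n}\Delta_m(\tT)\le(\frac32-2\nu'+\eps)\La$ for large $n$.
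\end{proof}

\section{Optimality of the constructions}\label{lower}

We first show that every path in $T$ has to pay for its returns to low positions. The lower bounds in Theorem~\ref{bounded} and Theorem~\ref{all}(a)--(c) then follow by deterministic arguments, which apply to all subtrees at once.

\subsection{The cost of a path}

Given $\eta>0$, an \emph{$(\ell,a)$-stretch} is a path of $\ell$ steps away from the root whose last vertex has position at most $a$, and in which at most $\eta\ell$ vertices have position above $a$. For $\eta=0$ the next lemma is the lower barrier argument of~\cite{FZ10,Ja12}. We need that it tolerates a few exceptional vertices.

\begin{lemma}\label{stretch}
For $\eps>0$ there are $\eta,C>0$ such that, for all $\ell\ge0$ and $a\in\R$, an $(\ell,a)$-stretch starts at the root with probability at most $C\exp(a-(1-\eps)b_1\ell^{1/3})$.
\end{lemma}

\begin{proof}
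By~\eqref{m21} the probability is at most $e^a$, so we may take $\ell$ large. Let $h_j=b_1(\ell-j)^{1/3}$. Along a stretch there is a first $J\le\ell$ with $U(v_J)\le a-h_J$. By~\eqref{m21} the probability is thus at most $\sum_{J=0}^\ell e^{a-h_J}q_J$, where $q_J$ is the probability that $S_j\notin[a-h_j,a]$ for at most $\eta\ell$ values $j<J$. It suffices to show that, uniformly in $J$,
\begin{equation}\label{qJ}
q_J\le\exp\big(h_J-(1-\eps/2)h_0\big).
\end{equation}

Fix a small $\delta>0$. The probability that a Brownian motion of variance $\sigma^2$ has range at most one on $[0,t]$ is $\exp(-(1+o(1))\pi^2\sigma^2t/2)$, see~\cite{Fe51}. Fix $t$ so large that it is less than $q=\frac12\exp(-(1-\delta)\pi^2\sigma^2t/2)$. The paths that spend time at most $\eta'$ outside some closed unit interval form a closed set, which decreases to the set of paths of range at most one as $\eta'\downarrow0$. By Donsker's theorem there is therefore $\eta'>0$ with the following property. For large $h$, the probability that some interval of length $h$ contains all but $\eta'h^2$ of $\lfloor th^2\rfloor$ consecutive values of the walk is at most $q$.

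Fill $[0,J')$, where $J'=\min\{J,\lfloor(1-\delta)\ell\rfloor\}$, with as many consecutive time intervals as possible, the one starting at $j$ having length $\lfloor th_j^2\rfloor$. Their number $H$ satisfies
\[ tH=\int_0^{J'}\frac{dj}{h_j^2}+o(h_0)=\frac2{\pi^2\sigma^2}(h_0-h_{J'})+o(h_0). \]
On the event defining $q_J$, at most $C_\delta\eta h_0$ of these intervals contain more than $\eta'h_j^2$ exceptional times. The increments in different intervals are independent, so
\[ q_J\le2^Hq^{H-C_\delta\eta h_0}\le\exp\big(-(1-\delta)(h_0-h_{J'})+C'_\delta\eta h_0+o(h_0)\big). \]
Since $h_{J'}\le h_J+2\delta^{1/3}h_0$, we obtain~\eqref{qJ} by choosing first $\delta$ and then $\eta$ small.
\end{proof}

Fix $\eps\in(0,\frac12)$ and put $\theta=(1-\eps)/2$. Given an integer $x\ge1$, call a vertex \emph{low} if its position is at most $3x$. With a large integer $A=A(\eps)$, let $\psi(t)=\theta\,\big(\log\frac t{Ax^2}\big)_+$. The \emph{cost} of a vertex $v$ is
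\[ K(v)=\max\Big\{\sum_{i=1}^r\psi(t_i-t_{i-1})\colon r\ge0,\ 0=t_0<\dots<t_r\le|v|,\text{ all }v_{t_i}\text{ are low}\Big\}. \]
The cost is nondecreasing along paths, and
\begin{equation}\label{add}
K(v)\ge K(u)+\psi(|v|-|u|)\quad\text{if $v$ is a low descendant of $u$.}
\end{equation}

\begin{lemma}\label{cost}
There are $A$ and $\eta>0$ such that, almost surely, for all large $x$:
\begin{itemize}
\item[(i)] $\sum_{v\text{ low}}e^{K(v)-U(v)}\le x^4$;
\item[(ii)] if an $(\ell,a)$-stretch with $a\in\{0,\dots,x\}$ starts at a low vertex $u$, then
\[ K(u)+(1-\eps)b_1\ell^{1/3}\le a+5\log x; \]
\item[(iii)] if $|u|\le e^{x/2}$, and the trees rooted at two different children of $u$ both contain a vertex of position at most $x$, then $u$ is low.
\end{itemize}
\end{lemma}

\begin{proof}
As $\sup_nM_n<\infty$, almost surely all positions exceed $-x$ for large $x$. So we may restrict attention to paths staying above $-x$, and kill the walk when it falls below this level.

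For such a path of the walk, take a sequence attaining the maximum in $K$, and list its gaps of length at least $Ax^2$. Let the $i$th of them lie in $[Ax^22^{m_i},Ax^22^{m_i+1})$, for $1\le i\le r$. Then $e^K\le\prod_i2^{\theta(m_i+1)}$. Put $\tau_0=0$, and let $\tau_i$ be the first low time at or after $\tau_{i-1}+Ax^22^{m_i}$. Then $\tau_r$ is at most the length of the path. By Lemma~\ref{walk}(i) and the strong Markov property, the walk survives from $\tau_{i-1}$ to $\tau_i$ with probability at most $C(A2^{m_i})^{-1/2}$, and the expected number of low times from $\tau_r$ on is at most $Cx^2$. By~\eqref{m21}, the restricted sum in (i) has mean at most
\[ Cx^2\sum_{r\ge0}\Big(CA^{-1/2}\sum_{m\ge0}2^{\theta(m+1)-m/2}\Big)^r\le2Cx^2 \]
if $A$ is large, because $\theta<\frac12$. Markov's inequality and the Borel--Cantelli lemma give~(i).

Take $\eta$ from Lemma~\ref{stretch}, applied with $\eps/2$. If $u$, $\ell$ and $a$ violate the inequality in~(ii), then the conditional probability that an $(\ell,a)$-stretch starts at $u$ is at most $Cx^{-5}e^{K(u)-U(u)}e^{-\eps b_1\ell^{1/3}/2}$. Summing over $u$, $\ell$ and $a$, we see that (ii) fails with probability $O(x^{-2})$.

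Given the path to $u$, the tree rooted at a given child of $u$ contains a vertex of position at most $x$ with probability at most $e^{x-U(u)}$, by the maximal inequality for $(M_n)$. These events are independent for different children. Hence (iii) fails with probability at most
\[ d^2\,\E\sum_{|u|\le e^{x/2}}e^{2x-2U(u)}\1\{U(u)>3x\}\le d^2(e^{x/2}+1)e^{-x}. \]
Both bounds are summable in $x$.
\end{proof}

We work on the event of Lemma~\ref{cost}, with $n$ large and $x\ge2\La$. Select some vertices of position at most $x$ in the generations $0,\dots,n$ of a subtree of width at most $w$, and \emph{prune} the subtree to these vertices and their ancestors. By Lemma~\ref{cost}(i) and (iii), all leaves and branch points of the pruned tree are low, and all its vertices have cost at most
\[ B=x+4\log x. \]

A \emph{piece} consists of some vertices in one generation of the pruned tree, together with all their descendants in the pruned tree. It carries a \emph{label}, which is an upper bound for its width, and a \emph{charge}, which is a lower bound for the cost of its vertices. The pruned tree itself has label $w$ and charge~$0$. A piece with label $0$ or charge above $B$ is empty.

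Let $\cA$ be a non-empty piece with first generation $m$, label $j$ and charge $z$. To \emph{split $\cA$ with step $\ell$}, we declare the generations $m,\dots,m+\ell-1$ \emph{discarded} and form two new pieces. Both are empty if $\cA$ does not reach generation $m+\ell$. Otherwise choose a vertex $u\in\cA$ in generation $m+\ell$ which has a descendant in the last generation of $\cA$.
\begin{itemize}
\item The \emph{side piece} $\cA^-$ consists of the other vertices of $\cA$ in generation $m+\ell$ and their descendants. It gets label $j-1$ and charge $z$.
\item The \emph{main piece} $\cA^+$ consists of the first low descendant of $u$, possibly $u$ itself, and its descendants. It gets label $j$. By~\eqref{add}, it may be given any charge up to $z+\psi(\ell)$.
\end{itemize}
The first low descendant exists and is unique, because leaves and branch points are low. Every low vertex of $\cA$ lies in $\cA^-$, in $\cA^+$, or in a discarded generation.

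\subsection{Small widths}

Let $2\le w=o(\La)$, recall $p$, $\kappa$ and $x_*$ from~\eqref{xstar}, and now put $c_j=(1-\eps)^2j\kappa/2$. For $\br=(r_1,\dots,r_{w-1})\in\N_0^{w-1}$ write $z_\br=\sum_jr_jc_j$.

\begin{lemma}\label{partition}
Let $x$ be an integer of order $x_*$, and assume that $w$ is fixed or $x\le(1-\eps)^3x_*$. Let $g\colon\{0,\dots,n\}\to\{0,\dots,x\}$ be nondecreasing, and suppose a subtree of width at most $w$ covers each generation $m\le n$ at level $g(m)$. Then all but $o(n)$ of these generations can be partitioned into sets $I_\br$ such that, whenever $I_\br$ is non-empty,
\[ z_\br\le g(\min I_\br)+4\log x\qquad\text{and}\qquad(1-\eps)b_1|I_\br|^{1/3}\le g(\max I_\br)+6\log x-z_\br. \]
Moreover, the index $r_{w-1}$ of the set containing $m$ is nondecreasing in $m$.
\end{lemma}

\begin{proof}
Select a vertex $u_m$ with $U(u_m)\le g(m)$ in each generation, and prune. Split every piece with label $j+1\ge2$ with step $\ell_j=\lceil Ax^2e^{(1-\eps)j\kappa}\rceil$, raising the charge of the main piece by $c_j\le\psi(\ell_j)$. Continue until only pieces with label one remain. These \emph{final} pieces are paths.

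We first count the discarded generations. A piece with label $j+1$ is determined by $(r_j,\dots,r_{w-1})$, where $r_i$ counts how often we passed to the main piece at label $i+1$. Its charge is $\sum_{i\ge j}r_ic_i$. Let $X=x+6\log x+\sum_ic_i$, so that $X=x+o(x_*)$ by~\eqref{logy}. Comparing with the volume of a simplex, we see that there are at most
\[ Q_j=\frac{X^{w-j}}{(w-j)!\;c_j\cdots c_{w-1}} \]
non-empty pieces with label $j+1$. With $y=X/(w\La)$ we have $Q_j\ge yQ_{j+1}$ and $\log y\sim\kappa$. So the number of discarded generations is at most
\[ \sum_{j=1}^{w-1}\ell_jQ_j\le2Ax^2yQ_1\sum_{j\ge1}\big(e^{(1-\eps)\kappa}/y\big)^j=o(X^3Q_1). \]
By~\eqref{xstar} we have $X^3Q_1\le Cp^3(1-\eps)^{-2p}(X/x_*)^p\,n$, which is $O(n)$ under either assumption. Thus $o(n)$ generations are discarded.

Next, if a final piece arising from a piece $\cA$ with label $j$ meets generation $m$, then $\cA$ has exactly $j$ vertices in that generation. Indeed, each of the $j-1$ passages to a side piece removed at least one vertex from it. It follows that $\cA^-$ has died out before any final piece arising from $\cA^+$ begins. Hence the final pieces, which are indexed by the vectors $\br$, occupy disjoint intervals of generations, and they appear in order of nondecreasing $r_{w-1}$.

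Let $I_\br$ be the set of generations that are met by the final piece $\br$ and never discarded. These sets partition the generations that are not discarded, and for $m\in I_\br$ the vertex $u_m$ lies on this piece. Lemma~\ref{cost}(i) gives the first inequality. Put $\ell=\max I_\br-\min I_\br$. If more than $\eta\ell$ generations between these two ends are discarded, replace $I_\br$ by the empty set. In total this removes $o(n)/\eta$ generations. In the remaining cases the path from $u_{\min I_\br}$ to $u_{\max I_\br}$ is an $(\ell,g(\max I_\br))$-stretch. As $|I_\br|\le\ell+1$, Lemma~\ref{cost}(ii) gives the second inequality.
\end{proof}

Comparison with an integral shows that, for $a\ge0$ and $j\ge0$,
\begin{equation}\label{simplex}
\sum_{r_1,\dots,r_j\ge0}\Big(a-\sum_{i=1}^jr_ic_i\Big)_+^3\le\frac{6\,(a+c_1+\dots+c_j)^{j+3}}{(j+3)!\;c_1\cdots c_j}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{all}(a)]
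We may assume $w\ge2$. Suppose that $L(n,w)\le x=\lfloor(1-\eps)^3x_*\rfloor$ for infinitely many $n$. Lemma~\ref{partition} with $g\equiv x$, together with \eqref{simplex} and~\eqref{xstar}, gives for these $n$
\[ (1-o(1))\,n\le\sum_\br|I_\br|\le(1-\eps)^{-2p}\Big(\frac{x+o(x_*)}{x_*}\Big)^p\,n=(1-\eps+o(1))^p\,n. \]
This is impossible, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{bounded}]
Suppose a subtree of width at most $k$ has $\limsup\Delta_m/\varrho_k(m)<\gamma a$, where $a>0$. By~\eqref{minimum} it covers every generation $m$ at level $g(m)=\lceil a\varrho_k(m)\rceil+C_0$, for some integer $C_0\ge0$ and with $\varrho_k(0)=0$. Apply Lemma~\ref{partition} with $w=k$ and $x=g(n)$.

For $t\in[0,1]$ let $z_n(t)=r_{k-1}c_{k-1}/\varrho_k(n)$, where $r_{k-1}$ is the index of the last generation $m\le tn$ that lies in one of the sets $I_\br$. Put $z_n(t)=0$ if there is none. These functions are nondecreasing and bounded by $at^{1/p}+o(1)$. By Helly's theorem they converge pointwise along a subsequence to a nondecreasing function with $0\le z(t)\le at^{1/p}$.

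Let $0<s<t\le1$. Among the generations in $(sn,tn]$, the index $r_{k-1}$ takes at most $1+(z_n(t)-z_n(s))\varrho_k(n)/c_{k-1}$ values. By Lemma~\ref{partition} and~\eqref{simplex}, each value accounts for at most
\[ \frac{6\,\varrho_k(n)^{p-1}\big(at^{1/p}-z(s)+o(1)\big)^{p-1}}{(1-\eps)^3\,b_1^3\,(p-1)!\;c_1\cdots c_{k-2}} \]
generations. Divide by $n$, use~\eqref{xstar} and pass to the limit. With $b=(1-\eps)^2b_k$ we obtain
\[ t-s\le p\,b^{-p}\big(z(t)-z(s)\big)\big(at^{1/p}-z(s)\big)^{p-1}. \]
Hence $p\,z'(t)\,(at^{1/p}-z(t))^{p-1}\ge b^p$ for almost every $t$. In particular $u=\sup_{0<t\le1}(a-z(t)t^{-1/p})$ lies in $(0,a]$, and $z'(t)\ge\frac1pb^pu^{1-p}t^{1/p-1}$ almost everywhere. Integration gives $z(t)\ge b^pu^{1-p}t^{1/p}$, so that $u\le a-b^pu^{1-p}$. Therefore
\[ a\ge\min_{u>0}\big(u+b^pu^{1-p}\big)=\frac p{p-1}(p-1)^{1/p}\,b=(1-\eps)^2a_k, \]
and letting $\eps\downarrow0$ completes the proof of Theorem~\ref{bounded}.
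\end{proof}

\subsection{Large widths}

\begin{proof}[Proof of the lower bound in Theorem~\ref{all}(b), and in (c) when $\alpha=0$]
Let $x=\lceil\max\{L(n,w),2\La\}\rceil$, which is $O(\La^2)$ by Section~\ref{upper}. Take a subtree attaining $L(n,w)$, select a vertex of position at most $x$ in each generation up to $n$, and prune. Let $\mu>0$, possibly depending on $n$, and let $\Phi(s)=\int_0^sG(t,\mu)\,dt$. This function is increasing and convex. To a non-empty piece with label $j$ and charge $z$ assign the number $s>0$ given by
\[ \Phi(s)=\frac{B-z}{\theta\La^2}+\frac{\mu j}\La. \]
Split the piece with step $\lceil eAx^2n^s\rceil$, raising the charge of the main piece by $\theta+\theta s\La$. The right side of the display then drops by at least $s/\La$ for the main piece, and by $\mu/\La$ for the side piece. By convexity, the corresponding numbers $s^+$ and $s^-$ satisfy
\[ n^{s^+}\le n^se^{-s/G(s,\mu)},\qquad n^{s^-}\le n^se^{-\mu/G(s,\mu)}, \]
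whenever these pieces are non-empty. By the definition of $G$, the sum of $n^s$ over all non-empty pieces does not increase when all of them are split once.

Each such round therefore discards at most $4Ax^2n^{s_0}$ generations, where $s_0$ belongs to the pruned tree. After at most $w+B/\theta+1$ rounds all pieces are empty, so all generations up to $n$ have been discarded. As $w$ and $x$ are $n^{o(1)}$, this forces $s_0\ge1-\eps$ for large $n$. In other words,
\[ x+4\log x\ge\theta\La^2\Big(\int_0^{1-\eps}G(s,\mu)\,ds-\frac{\mu w}\La\Big). \]
For (b), keep $\mu$ fixed, let $n\to\infty$ and $\eps\downarrow0$, and take the supremum over $\mu$. For (c), choose $\mu=e^{-\xi}\xi^{-2}$, so that $\mu w/\La=\xi^{-2}$. The equation for $G$ gives $G(s,\mu)\sim s/\log(1/\mu)\sim s/\xi$ for fixed $s$. By Fatou's lemma the right side is at least $((1-\eps)^3-o(1))\La^2/(4\xi)$, in agreement with~\eqref{casec}. In both cases $L(n,w)/\La\to\infty$, so that $x\sim L(n,w)\sim D(n,w)/\gamma$.
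\end{proof}

In the remaining cases the term $\log w$ in~\eqref{minimum} is not negligible, and we estimate the partition function directly.

\begin{proof}[Proof of the lower bound in Theorem~\ref{all}(c) when $\alpha>0$]
Let $x=\lceil\La^2\rceil$ if $\gamma>1$, and $x=\lceil\La^2+\log w\rceil$ if $\gamma=1$. In both cases $x=n^{o(1)}$. Let $\tT$ have width at most $w$. The vertices of position above $x$ contribute to $\sum_{v\in\tT_m}e^{-\gamma U(v)}$ at most $e^{-(\gamma-1)x}\sup_mM_m$ in the first case, and at most $we^{-x}$ in the second. Both bounds decay faster than any power of $n$.

Select all other vertices of $\tT$ up to generation $n$, and prune. We split in rounds $i=0,1,\dots$, as long as $w^i\le n^{1-\eps}$, and use the steps $\ell_i=\lceil n^{1-\eps}w^{-i}\rceil$. This time, after discarding the first $\ell_i$ generations of a piece, we form a main piece from \emph{each} of its at most $w$ vertices in the next generation. At most $w^i$ pieces are split in round $i$, and the number of rounds is bounded. So $O(n^{1-\eps})$ generations are discarded. By~\eqref{add}, every selected vertex in the other generations has cost at least
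\[ z=\sum_i\psi(\ell_i)\sim\theta\La\Big(1-\eps+\sum_{i\ge1}(1-\eps-i\alpha)_+\Big). \]
By Lemma~\ref{cost}(i), in one of these generations the selected vertices satisfy $\sum e^{-U(v)}\le2x^4e^{-z}/n$. Since $\sum e^{-\gamma U(v)}\le(\sum e^{-U(v)})^\gamma$, we get $D(n,w)\ge\gamma(\La+z)-o(\La)$. As $\eps\downarrow0$ this matches~\eqref{casec}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{all}(d)]
If $\nu<\frac12$, fix $\nu'\in(\nu,\frac12)$ and let $x=n^{\nu'}$. Otherwise let $\nu'=\frac12$ and $x=\infty$. By~\eqref{m21} and Lemma~\ref{walk}(i),
\[ \E\sum_{n/2\le m\le n}\ \sum_{v\in T_m}e^{-U(v)}\1\big\{U(v)\le x,\ \min_{j\le m}U(v_j)\ge-\La\big\}\le C\La\,n^{2\nu'-1/2}. \]
Almost surely the condition on the minimum is void for large $n$. By the Borel--Cantelli lemma, for every large power of two $n$ there is thus some $m\le n$ with
\[ \sum_{v\in T_m}e^{-U(v)}\1\{U(v)\le x\}\le n^{2\nu'-3/2+\eps}. \]
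For $n\le n'<2n$, the remaining vertices in generation $m$ of a subtree of width at most $w_{n'}$ contribute at most $w_{n'}e^{-x}$, which is negligible. Hence $D(n',w_{n'})\ge(\frac32-2\nu'-\eps-o(1))\log n'$. Letting $\eps\downarrow0$ and $\nu'\to\min\{\nu,\frac12\}$ completes the proof of Theorem~\ref{all}.
\end{proof}

\end{document}
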